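\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,fullpage}
\usepackage[all]{xy}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}
\newcommand{\V}{\mathscr V}\newcommand{\M}{\mathscr M}\newcommand{\N}{\mathscr N}
\newcommand{\C}{\mathscr C}\newcommand{\D}{\mathscr D}
\newcommand{\uV}{\underline{\V}}\newcommand{\uM}{\underline{\M}}\newcommand{\uN}{\underline{\N}}
\newcommand{\EE}{\mathbb E}\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathcal S}\newcommand{\PP}{\mathcal P}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
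\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Alg}{Alg}\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\LMod}{LMod}\DeclareMathOperator{\RMod}{RMod}\DeclareMathOperator{\Pin}{Pin}
\newcommand{\MCAT}{\textnormal{-MCAT}}

\begin{document}

\title{\large\textbf{Relative monoidal closed categories:\\ Autoenrichment and the centre}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric monoidal closed $\V$-category $\C$ is determined by its underlying category $\M$ and the lax monoidal functor $\C(I,-):\M\to\V$. We find the corresponding description in the absence of symmetry. For every $1\le n\le\infty$ and every $\EE_{n+1}$-monoidal $\infty$-category $\V$, closed $\EE_n$-monoidal $\V$-categories are equivalent to normal \emph{central} functors $\M\to\V$, where a central structure is a lift to the $\EE_n$-centre of the convolution category of $\M$. No tensors, duals or left adjoints are assumed, and the equivalence extends to lax monoidal functors and their transformations. For ordinary categories over braided bases we give an elementary version that requires closure on one side only and allows the base to vary. It contains the 2-functorial autoenrichment of Lucyshyn-Wright.
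\end{abstract}

\section{Introduction}

An algebra over a commutative ring $k$ may be described as a ring whose multiplication is $k$-bilinear, or as a ring with a homomorphism from $k$ to its centre. One level higher, a monoidal category $\M$ can likewise be placed over a base $\V$ either by enriching it in $\V$ or by giving a functor between the two. As long as everything is commutative, the centre plays no visible role in comparing these descriptions.

The commutative case is well understood. A lax symmetric monoidal functor $G:\M\to\V$ between symmetric monoidal closed categories carries the \emph{autoenrichment} $\uM$ to a $\V$-category $G_*\uM$ with hom-objects $G[a,b]$ \cite{EK}. Lucyshyn-Wright \cite[9.4, 10.4]{LW} proved that $\V\mapsto\uV$ and $(\M,G)\mapsto G_*\uM$ are 2-functors valued in symmetric monoidal closed enriched categories. He also pointed to unpublished work of Kelly relating the two notions of relative category. Haugseng \cite{Ha} has recently shown that the second construction gives an equivalence of $(\infty,2)$-categories, working in an operadic model whose 2-functoriality in the base is assumed. A closely related correspondence appears in work of Heine \cite{He2}.

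Less is known without symmetry. For ordinary categories and braided $\V$, Morrison and Penneys \cite{MP} classified the rigid monoidal $\V$-categories for which $\C(I,-)$ has a left adjoint, by means of oplax braided functors from $\V$ to the Drinfeld centre of $\M$. Dell \cite{De} made this 2-categorical, and Kong, Yuan, Zhang and Zheng \cite{KYZZ} studied the construction over varying bases. Morrison, Penneys and Plavnik \cite{MPP} replaced rigidity by closedness, together with a further condition called central closedness in the revised version of their paper. These classifications need the left adjoint, since it \emph{is} the classifying functor. Yet it is often missing. If $\M$ consists of the finite-dimensional bimodules over a nonzero finite-dimensional algebra, and $\V$ of all vector spaces, then $\M$ is a monoidal closed $\V$-category and no such adjoint exists.

We remove the adjoint, and we treat $\infty$-categories with any degree of commutativity. Let $\V$ be $\EE_{n+1}$-monoidal and $\M$ be $\EE_n$-monoidal. Whether or not $G:\M\to\V$ has a left adjoint, it determines a functor $v\mapsto\V(v,G-)$ from $\V^\op$ to the category $\Fun(\M,\Sp)$ of space-valued functors under Day convolution. A \emph{central structure} on $G$ is a lift of the latter to a lax $\EE_{n+1}$-monoidal functor
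$$\V^\op\longrightarrow Z(\Fun(\M,\Sp))$$
valued in the $\EE_n$-centre. It is \emph{normal} if the lift preserves the unit. Our main result (\ref{thm:closed}, \ref{thm:2equiv}) is an equivalence of $(\infty,2)$-categories
$$\left\{\begin{array}{c}\text{normal central functors}\\ \M\to\V\text{ with $\M$ closed}\end{array}\right\}\ \simeq\ \left\{\begin{array}{c}\text{closed $\EE_n$-monoidal}\\ \text{$\V$-categories}\end{array}\right\},\qquad(\M,G)\mapsto G_*\uM.$$
It comes from a statement in which not even closedness is assumed (\ref{thm:main}). For $n=\infty$ the centre disappears and we meet the known result, so the new cases are those with $n$ finite. In each of these, lax monoidal functors alone do not suffice (\ref{exa:sharp}). When a left adjoint does exist, we obtain a Morrison--Penneys theorem for every $n$ (\ref{cor:MP}).

The proof rests on the principle that a monadic monoidal adjunction satisfying the projection formula comes from a central algebra. For ordinary monoidal categories this principle is due to Brugui\`eres, Lack and Virelizier \cite{BLV}, and a symmetric monoidal $\infty$-categorical form is in \cite{MNN}. We prove the $\EE_n$ form that we need from Lurie's theory of centralizers; related constructions are considered by Stockall \cite{Sto}. The link between centres of convolution categories and structured profunctors goes back to Tambara and to Pastro and Street \cite{PS}.

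For $\infty$-categories we keep the base fixed. We also define lax enriched functors within the module model of Reutter and Zetto \cite{RZ}, and we do not compare this definition with that of \cite{Ha}. Neither restriction applies to \S\S\ref{sec:ord}--\ref{sec:auto}, which concern ordinary categories, use the classical definitions, and can be read independently. There we construct a 2-functor
$$\textnormal{LCENT}\longrightarrow\textstyle\int(-)\MCAT$$
from \emph{lax central} functors to monoidal categories enriched over various braided bases. It classifies all those that are closed on one side (\ref{thm:ord}), and the 2-functors of \cite{LW} are restrictions of it (\ref{cor:auto}).

\section{Centralizers and modules}\label{sec:cent}

\begin{Par}
Fix $1\le n\le\infty$, with $\infty+1=\infty$. In \S\S\ref{sec:cent}--\ref{sec:lax}, \emph{category} means $\infty$-category and \emph{monoidal} means $\EE_n$-monoidal. Monoidal functors are strong, and \emph{lax functor} means lax $\EE_n$-monoidal functor. We abbreviate $\Alg_{\EE_k}$ to $\Alg_k$, so that $\Alg_{n+1}=\Alg\Alg_n$ \cite[5.1.2.2]{HA}.

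Let $\mathrm{Coc}$ be the category of large categories with small colimits and cocontinuous functors. It is presentably symmetric monoidal in the next universe \cite[\S4.8.1, 4.8.4.2]{HA}. Its full subcategory $\Pr$ of presentable categories is closed under tensor products, internal homs, and small limits and colimits. Put $\PP=\Alg_n(\Pr)$ and $\widehat\PP=\Alg_n(\mathrm{Coc})$. Both are symmetric monoidal, and their unit $\Sp$ is initial. The product within an object of $\PP$ is written $*$.
\end{Par}

\begin{Par}\label{par:cent}
The \emph{centralizer} $Z(f)$ of a morphism $f:A\to B$ of $\widehat\PP$ is the object of $\widehat\PP$ representing $X\mapsto\Map_{A/}(A\otimes X,B)$. It exists, and the \emph{centre} $Z(A)=Z(1_A)$ is an algebra in $\widehat\PP$ acting on $A$, say on the right \cite[\S5.3.1]{HA}. The universal map restricts to a morphism $u_B:Z(f)\to B$.

By \cite[5.3.1.30]{HA}, a map $A\otimes X\to B$ under $A$ is universal exactly when it exhibits $X$ as the object of $\EE_n$-$A$-module morphisms from $A$ to $B$. These modules are the left modules over the enveloping algebra $U$, which is $\int_{S^{n-1}}A$ for finite $n$ \cite[\S\S2--3]{Fr} and $A$ for $n=\infty$. Thus
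\begin{equation}\label{eq:cent}Z(f)\simeq\Fun^L_U(A,B),\end{equation}
the category of cocontinuous $U$-linear functors, naturally in $B$, and $u_B$ is evaluation at $1$. In particular $Z(f)$ is presentable when $A$ and $B$ are. Since $U$ is a colimit of tensor powers of $A$, indexed by configurations of discs, it is generated under colimits and products by objects that act on each $B$ as $f(a)*(-)$ or $(-)*f(a)$.
\end{Par}

\begin{Lem}\label{lem:cent}
Let $f:A\to B$ and $g:B\to B'$ be morphisms of $\PP$.
\begin{enumerate}
\item The functor $u_B$ is conservative.
\item Suppose that the right adjoint $R$ of $g$ is cocontinuous, and that the canonical maps $fa*Rb\to R(gfa*b)$ and $Rb*fa\to R(b*gfa)$ are invertible for all $a\in A$, $b\in B'$. Let $r$ be right adjoint to $Z(f)\to Z(gf)$. Then the mate $u_Br\to Ru_{B'}$ is invertible.
\item If the underlying category of $W\in\PP$ is a presheaf category, then the canonical map $W\otimes Z(A)\to Z(A\to W\otimes A)$ is an equivalence.
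\end{enumerate}
\end{Lem}
\begin{proof}
We use \eqref{eq:cent} throughout.

1. Every object of $A$ is obtained by letting an object of $U$ act on $1$. So a $U$-linear transformation that is invertible at $1$ is invertible.

2. As the right adjoint of a $U$-linear functor, $R$ is lax $U$-linear. The objects of $U$ at which its constraint is invertible are closed under products, and under colimits because $R$ is cocontinuous. By hypothesis they include the generators named in \ref{par:cent}. Hence $g\dashv R$ is an adjunction of cocontinuous $U$-linear functors. It follows that $r$ is composition with $R$, and this adjunction is carried to $g\dashv R$ by evaluation at $1$.

3. If $W=\Fun(K,\Sp)$, then $W\otimes(-)\simeq\Fun(K,-)$, which commutes with $\Fun^L_U(A,-)$.
\end{proof}

\begin{Par}\label{par:theta}
Let $E\in\Alg(\PP)$. The functor $\Alg(E)\to\LMod_E(\Pr)_{E/}$ given by $G\mapsto\RMod_G(E)$ is fully faithful, and its right adjoint takes endomorphisms of the distinguished object \cite[4.8.5.11]{HA}. The construction is symmetric monoidal in the pair $(E,G)$ \cite[4.8.5.16]{HA}. So this functor is $\EE_n$-monoidal, and on $\EE_n$-algebras it induces an adjunction
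$$\Theta:\Alg_{n+1}(E)\rightleftarrows\LMod_E(\PP):\End$$
with $\Theta$ fully faithful. The object underlying $\End(N)$ is $r(1)$, where $r$ is right adjoint to the unique morphism $E\to N$. By construction, $\Alg_n(\Theta G)\simeq\RMod_G(\Alg_nE)$.

For a right $E$-module $Y$ in $\Pr$, with action written $y\cdot e$, we have $Y\otimes_E\Theta G\simeq\RMod_G(Y)$ \cite[4.8.4.6]{HA}. The free-forgetful adjunction for $Y$ results from applying $Y\otimes_E(-)$ to the one for $E$, which consists of cocontinuous left $E$-linear functors.
\end{Par}

\section{Monoidal enriched categories and pinnings}

Let $\V$ be an $\EE_{n+1}$-monoidal category and $\M$ a monoidal category. After enlarging the universe we may suppose both small. We equip
$$W=\Fun(\V^\op,\Sp),\qquad A=\Fun(\M,\Sp),\qquad Y=W\otimes A\simeq\Fun(\M,W)$$
with Day convolution, and write $y^a=\M(a,-)\in A$, also for its image in $Y$. We regard $\V$-categories as $W$-categories with representable hom-objects.

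\begin{Par}\label{par:RZ}
The category of $W$-categories is monoidal \cite{GH}, and a \emph{monoidal $W$-category} is an $\EE_n$-algebra in it. We use the main theorems of \cite[\S1]{RZ}, applied to opposite categories. They say that passage from $\C$ to its category $\widehat\C$ of enriched copresheaves is monoidal, and identifies $W$-categories with presentable left $W$-modules marked by a replete, essentially small class of atomic generators. Here $x$ is \emph{atomic} if the $W$-valued functor $\Hom(x,-)$ is cocontinuous and $W$-linear, and generation is under colimits and the action. The marked objects are the $\C(a,-)$.

A monoidal $W$-category is therefore an object of $\LMod_W(\PP)$ with such a marking that contains $1$ and is closed under $*$. Monoidal $W$-functors are the morphisms preserving markings. The underlying monoidal category $\C_0$ is the opposite of the full subcategory of marked objects.
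\end{Par}

\begin{Par}\label{par:pin}
Borrowing a term from \cite{Ha}, we call an essentially surjective monoidal functor $j:\M\to\C_0$ a \emph{pinning} of $\C$, and we usually omit $j$ from formulas. Let $\Pin(\M)$ be the category of monoidal $W$-categories pinned by $\M$.

Since $Y$ is the free object of $\LMod_W(\PP)$ on $\M^\op$, a pinning extends to a morphism $L:Y\to\widehat\C$. Its right adjoint is restriction, $(RF)(a)=\Hom(Ly^a,F)$. The objects $Ly^a$ are atomic exactly when $R$ is cocontinuous and $W$-linear, and they generate exactly when $R$ is conservative. Thus $\Pin(\M)$ is the full subcategory of $\LMod_W(\PP)_{Y/}$ on those $L$ whose right adjoint has these three properties.
\end{Par}

\begin{Def}\label{def:tight}
A pinning is \emph{tight} if the canonical maps
$$y^a*RF\to R(Ly^a*F),\qquad RF*y^a\to R(F*Ly^a)$$
are invertible for all $a\in\M$ and $F\in\widehat\C$.
\end{Def}

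By cocontinuity, the same then holds with any object of $A$ in place of $y^a$. These maps are transformations of cocontinuous $W$-linear functors of $F$, so it suffices to test them at $F=\C(x,-)$. Evaluated at $b\in\M$, they become the maps
\begin{equation}\label{eq:tight}
\begin{aligned}
\textstyle\int^{z\in\M}\C(x,z)\times\M(a\otimes z,b)&\longrightarrow\C(a\otimes x,b),\\
\textstyle\int^{z\in\M}\C(x,z)\times\M(z\otimes a,b)&\longrightarrow\C(x\otimes a,b)
\end{aligned}
\end{equation}
in $W$ given by tensoring with $a$ and composing.

\section{Enrichment along a central functor}

Put $E=W\otimes Z(A)\simeq\Fun(\V^\op,Z(A))$, an algebra in $\PP$. Then $Y=W\otimes A$ is a $W$-$E$-bimodule in $\PP$. Let $u:E\to Y$ be the morphism $e\mapsto1\cdot e$.

\begin{Def}\label{def:central}
A \emph{central functor} $\M\to W$ is a lax $\EE_{n+1}$-monoidal functor $\V^\op\to Z(A)$. Equivalently, by the universal property of Day convolution \cite[\S2.2.6]{HA}, it is an object $G$ of $\Alg_{n+1}(E)$. It has an underlying lax functor $uG:\M\to W$, whose values we write as $Gx$. If they are all representable, we speak of a \emph{central functor $\M\to\V$}. We call $G$ \emph{normal} if the unit constraint of $\V^\op\to Z(A)$ is invertible.
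\end{Def}

By \ref{lem:cent}(1), $G$ is normal exactly when the maps $\M(I,x)\to\Map_W(1,Gx)$ are invertible.

\begin{Thm}\label{thm:main}
For each central functor $G:\M\to W$, the morphism $Y\to Y\otimes_E\Theta G$ defines a pinned monoidal $W$-category $G_*\uM$ with $(G_*\uM)(I,-)\simeq uG$. The resulting functor
$$\Alg_{n+1}(E)\longrightarrow\Pin(\M),\qquad G\mapsto G_*\uM,$$
is fully faithful and has a right adjoint. Its essential image consists of the tight pinnings.
\end{Thm}
\begin{proof}
\emph{Step 1: the right adjoint.} Since $E$ is initial in $\LMod_E(\widehat\PP)$, we have a functor
$$\Lambda=Y\otimes_E(-):\LMod_E(\widehat\PP)\longrightarrow\LMod_W(\widehat\PP)_{Y/},$$
and it preserves sifted colimits. For $B$ in its codomain put $Z_B=Z(A\to Y\to B)$. On free modules,
$$\Map(\Lambda(E\otimes X),B)\simeq\Map_{A/}(A\otimes X,B)\simeq\Map(X,Z_B).$$
So $\Lambda$ preserves finite coproducts of free modules. Every module is a geometric realization of free ones, so $\Lambda$ preserves all finite coproducts, and hence all colimits. By the adjoint functor theorem in the larger universe, it has a right adjoint. The displayed formula shows that this sends $B$ to $Z_B$ with an $E$-action, and that the counit restricts along $Z_B\to Y\otimes_EZ_B$ to $u_B$.

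The unit $E\to Z_Y$ is the equivalence of \ref{lem:cent}(3), and it identifies $u$ with $u_Y$. In particular $u$ is conservative. Both adjoints preserve presentability. Composing with \ref{par:theta} gives an adjunction
$$\Phi=\Lambda\Theta:\Alg_{n+1}(E)\rightleftarrows\LMod_W(\PP)_{Y/}:\Psi,\qquad\Psi B=\End(Z_B).$$

\emph{Step 2: $\Phi G$ is a tight pinning.} Let $\ell\dashv r$ be the free-forgetful adjunction between $E$ and $\Theta G$. Then $L\dashv R$ is $Y\otimes_E(\ell\dashv r)$. So $R$ is the forgetful functor of $\RMod_G(Y)$, which is conservative, cocontinuous and $W$-linear.

For any morphism $\lambda:Y'\to Y$ of right $E$-modules in $\Pr$, the functors $\lambda$ and $\lambda\otimes_E\Theta G$ form a map of adjunctions from $Y'\otimes_E(\ell\dashv r)$ to $Y\otimes_E(\ell\dashv r)$. Hence the mate
\begin{equation}\label{eq:mate}\lambda\circ(Y'\otimes_Er)\longrightarrow R\circ(\lambda\otimes_E\Theta G)\end{equation}
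is invertible. Now $(Y,E)$ is an $\EE_n$-algebra among pairs consisting of a right module and an algebra. Multiplication by $(y^a,1)$ therefore makes $\lambda=y^a*(-)$ right $E$-linear, and $\lambda\otimes_E\Theta G$ is $Ly^a*(-)$. For this $\lambda$, \eqref{eq:mate} is the first map of \ref{def:tight}. The second is treated in the same way. Taking instead $\lambda=u$ and evaluating at the unit gives
\begin{equation}\label{eq:unit}uG\xrightarrow{\ \sim\ }R(1)=(G_*\uM)(I,-).\end{equation}

\emph{Step 3: the counit is invertible at a tight pinning $L:Y\to B$.} Put $G=\Psi B$. The counit $\varepsilon$ fits in a commutative diagram in $\PP$
$$\xymatrix{E\ar[r]\ar[d]_u&\Theta G\ar[r]^c\ar[d]&Z_B\ar[d]^{u_B}\\ Y\ar[r]_{L'}&\Phi G\ar[r]_\varepsilon&B}$$
where $c$ is the counit of $\Theta\dashv\End$. Let $r',r$ be right adjoint to the functors from $E$ to $\Theta G$ and $Z_B$, and let $R',R$ be right adjoint to $L',L$. Taking mates gives a square
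$$\xymatrix{ur'(1)\ar[r]\ar[d]&ur(1)\ar[d]\\ R'(1)\ar[r]&R(1).}$$
It commutes, since both composites are transposes of the image in $B$ of the counit at $1\in\Theta G$. The top map is $u\End(c)$, which is invertible because $\Theta$ is fully faithful. The left map is \eqref{eq:unit}. The right map is invertible by \ref{lem:cent}(2), applied to $A\to Y\to B$ with $E\simeq Z_Y$. Hence so is the bottom map.

Thus the transformation $R'L'\to RL$ induced by $\varepsilon$ is invertible at $1$. Both pinnings are tight, so its component at $y^a$ is identified with $y^a*R'(1)\to y^a*R(1)$ and is invertible too. It is a transformation of cocontinuous $W$-linear functors, so it is invertible everywhere. Both $R'$ and $R$ are conservative and cocontinuous, hence monadic. Therefore $\varepsilon$ is an equivalence \cite[4.7.3.16]{HA}.

\emph{Step 4: the unit is invertible.} By Steps 2 and 3 and a triangle identity, $\Phi$ inverts the unit $G\to\Psi\Phi G$. But $\Phi$ is conservative, by \eqref{eq:unit} and the conservativity of $u$. So $\Phi$ is fully faithful, and Steps 2 and 3 identify its image.
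\end{proof}

\section{Monoidal closed $\V$-categories}

\begin{Def}
We call $\M$ \emph{closed} if each $a\otimes(-)$ and each $(-)\otimes a$ has a right adjoint, written $[a,-]$ and $[a,-]'$. For $n\ge2$ either condition implies the other. A pinning of $\C$ by a closed $\M$ is \emph{closed} if the maps
\begin{equation}\label{eq:closed}\C(x,[a,b])\to\C(a\otimes x,b),\qquad\C(x,[a,b]')\to\C(x\otimes a,b),\end{equation}
given by tensoring with $a$ and composing with evaluation, are invertible. A monoidal $\V$-category $\C$ is \emph{closed} if $\C_0$ is closed and its identity functor is a closed pinning.
\end{Def}

\begin{Thm}\label{thm:closed}
Let $\M$ be closed. Then $G\mapsto G_*\uM$ gives equivalences between
\begin{enumerate}
\item central functors $\M\to\V$, and monoidal $\V$-categories with a closed pinning by $\M$;
\item normal central functors $\M\to\V$, and closed monoidal $\V$-categories $\C$ equipped with a monoidal equivalence $\M\simeq\C_0$.
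\end{enumerate}
In both cases $(G_*\uM)(a,b)\simeq G[a,b]$.
\end{Thm}
\begin{proof}
We have $\M(a\otimes z,b)\simeq\M(z,[a,b])$, and similarly on the other side. The Yoneda lemma therefore identifies \eqref{eq:tight} with \eqref{eq:closed}, so a pinning is tight exactly when it is closed. Taking $x=I$ gives $(G_*\uM)(a,b)\simeq G[a,b]$. Hence the hom-objects are all representable exactly when the values of $G$ are, and 1 follows from \ref{thm:main}.

The action of the pinning on mapping spaces is now identified with the maps $\M(I,[a,b])\to\V(I,G[a,b])$. These are all invertible exactly when $G$ is normal, which gives 2.
\end{proof}

\begin{Exa}
If $\M$ is $\EE_{n+1}$-monoidal, the action of $A$ on itself is classified by an $\EE_{n+1}$-monoidal functor $A\to Z(A)$. Every lax $\EE_{n+1}$-monoidal functor $\M\to\V$ is thereby central. For closed $\V$, the identity yields an enrichment of $\V$ in itself, with hom-objects $[a,b]$.
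\end{Exa}

Write $\mathfrak z(\M)$ for the centre of $\M$ formed among small monoidal categories. For $n=1$ and ordinary $\M$ it is the Drinfeld centre.

\begin{Cor}\label{cor:MP}
Let $\M$ be closed. The closed monoidal $\V$-categories $\C$ with $\C_0\simeq\M$ for which $\C(I,-):\M\to\V$ has a left adjoint are classified by the unit-preserving oplax $\EE_{n+1}$-monoidal functors $\V\to\mathfrak z(\M)$ whose composite with $\mathfrak z(\M)\to\M$ has a right adjoint.
\end{Cor}
\begin{proof}
Free cocompletion is a symmetric monoidal left adjoint. Hence $Z(A)$ is also the centralizer of the Yoneda embedding $\M^\op\to A$ among large monoidal categories. A monoidal functor $\M^\op\times X\to A$ under $\M^\op$ lands in $\M^\op$ exactly when its restriction to $X$ does. So $\mathfrak z(\M)^\op=\mathfrak z(\M^\op)$ is the full subcategory of $Z(A)$ on the objects whose image in $A$ is corepresentable. The inclusion classifies the induced action on $A$, so it is $\EE_{n+1}$-monoidal.

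A central functor $G:\M\to\V$ thus factors through $\mathfrak z(\M)^\op$ exactly when each $\V(v,G-)$ has the form $\M(Fv,-)$. Conversely, given a functor $F$ that arises from such a factorization, the presheaves $\M(F-,x)$ are representable exactly when $F$ has a right adjoint. Now apply \ref{thm:closed}(2).
\end{proof}

\begin{Exa}\label{exa:sharp}
For each finite $n$ there is a normal lax functor $G:\M\to\V$, with $\M$ closed and $\V$ symmetric monoidal closed, that is not $\C(I,-)$ for any closed monoidal $\V$-category with $\C_0\simeq\M$.

Let $T=K(\mathbb Z,n)\vee K(\mathbb Z,n)$ and $X=\Omega^nT$, and let $i:\mathbb Z\to X$ come from the first summand. Take $\V$ and $\M$ to be the presheaf categories on $\mathbb Z$ and $X$, and let $G$ be right adjoint to the monoidal functor $i_!$. If $\C$ existed, then by \ref{cor:MP} the image under $i$ of the generator would lift to $\mathfrak z(\M)$. The lift gives an $\EE_n$-map $X\times Q\to X$ under $X$, where $Q$ is the free $\EE_n$-space on a point. Delooping $n$ times gives a map $T\times S^n\to T$ that is the identity on $T$ and the first generator of $\pi_nT$ on $S^n$. Restricting along the second generator gives a map $S^n\times S^n\to T$. Under it the two fundamental classes of $T$ pull back to classes with nonzero cup product. This is impossible, since their product vanishes in the wedge $T$.
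\end{Exa}

\section{The 2-functoriality of the enrichment over a fixed base}\label{sec:lax}

\begin{Par}\label{par:lax}
Large monoidal categories and lax functors form an $(\infty,2)$-category $\LL$ with finite products, in which $W$ is a monoid. Let $\LL_W$ be the $(\infty,2)$-category of left $W$-modules in $\LL$. Its hom-categories are
$$\Lax_W(P,Q)=\lim_{[k]\in\Delta}\Lax(W^k\times P,Q).$$
We now write $Y_\M$ for $Y$. It is the exponential $W^\M$ in $\LL$ \cite[\S2.2.6]{HA}, so a lax functor $S:\M\to\N$ induces $S^*:Y_\N\to Y_\M$ in $\LL_W$, 2-functorially.

Let $\C,\D$ be pinned by $\M,\N$. A \emph{lax $W$-functor} between them consists of a lax functor $S:\M\to\N$, a 1-cell $T^*:\widehat\D\to\widehat\C$ of $\LL_W$, and an equivalence $R_\C T^*\simeq S^*R_\D$. The left adjoint of $T^*$ then carries $\C(a,-)$ to $\D(Sa,-)$. So, in the model of \ref{par:RZ}, $T^*$ is restriction along a $W$-functor $T$ extending $S$, and we have recorded the lax structure of $T$ by its mate. Pinned categories and lax $W$-functors form an $(\infty,2)$-category, pulled back from the arrow 2-category of $\LL_W$. By \emph{the $(\infty,2)$-category of monoidal $\V$-categories} we mean its full subcategory on the $\V$-categories whose pinning is an equivalence.
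\end{Par}

The monoidal category $\Alg_n(E)=\Lax(*,E)$ acts on the object $Y_\M$ of $\LL_W$. Hence a central functor $G$ determines a monad $(-)\cdot G$ on $Y_\M$ in $\LL_W$.

\begin{Lem}\label{lem:EM}
Let $\C=G_*\uM$. Then $R:\widehat\C\to Y_\M$ is an Eilenberg--Moore object for this monad. That is, $R$ induces equivalences
$$\Lax_W(P,\widehat\C)\simeq\RMod_G(\Lax_W(P,Y_\M))$$
natural in $P\in\LL_W$.
\end{Lem}
\begin{proof}
Since $L$ is monoidal, $L\dashv R$ is an adjunction in $\LL$ \cite[7.3.2.7]{HA}. Since $R$ is $W$-linear, it is an adjunction in $\LL_W$. It therefore induces an adjunction between $\Lax_W(P,Y_\M)$ and $\Lax_W(P,\widehat\C)$. In both categories equivalences are detected pointwise. Geometric realizations exist and are computed pointwise, by \cite[3.2.3.1]{HA} and the limit formula in \ref{par:lax}. So composition with $R$ is conservative and preserves them, and it is monadic by \cite[4.7.3.5]{HA}. Thus $R$ is an Eilenberg--Moore object for $RL$. (Compare the general monadicity theorems of \cite{He1}.)

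It remains to identify $RL$. The $W$-linear, $E$-balanced monoidal functor $Y_\M\times\Theta G\to\widehat\C$ transposes to an $\Alg_n(E)$-linear functor
$$\RMod_G(\Alg_nE)\simeq\Alg_n(\Theta G)\longrightarrow\Lax_W(Y_\M,\widehat\C),$$
where the action on the codomain is by precomposition. This functor sends $G$ to $L$. The left action of $G$ on itself therefore gives a right action of the monad $(-)\cdot G$ on $L$, which amounts to a morphism of monads $(-)\cdot G\to RL$. Its component at $y$ is the equivalence $y\cdot G\simeq RLy$ of \ref{par:theta}, so it is invertible.
\end{proof}

\begin{Def}
Let $G$ and $H$ be central functors on $\M$ and $\N$. A \emph{morphism} $(\M,G)\to(\N,H)$ is a lax functor $S:\M\to\N$ together with a lifting of composition with $S^*$ to functors
$$\RMod_H(\Lax_W(P,Y_\N))\longrightarrow\RMod_G(\Lax_W(P,Y_\M))$$
natural in $P$. With monoidal transformations of $S$ and their liftings as 2-cells, central functors form an $(\infty,2)$-category.
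\end{Def}

This is the representable form of Street's notion of monad morphism \cite{Str}. Informally, the lifting is a coherent monoidal transformation $(FS)\cdot G\to(F\cdot H)S$, for $F\in Y_\N$.

\begin{Thm}\label{thm:2equiv}\leavevmode
\begin{enumerate}
\item Let $G$ be a central functor on $\M$, and let $\D$ be any monoidal $W$-category pinned by $\N$. The category of lax $W$-functors $G_*\uM\to\D$ is equivalent to the category of lax functors $S:\M\to\N$ equipped with a $G$-action on $S^*R_\D$.
\item The assignment $(\M,G)\mapsto G_*\uM$ is an equivalence from the $(\infty,2)$-category of central functors to that of tightly pinned monoidal $W$-categories.
\item It restricts to an equivalence of $(\infty,2)$-categories between normal central functors $\M\to\V$ with $\M$ closed, and closed monoidal $\V$-categories.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $\C=G_*\uM$. By definition, the category of lax $W$-functors $\C\to\D$ is
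$$\Lax(\M,\N)\times_{\Lax_W(\widehat\D,Y_\M)}\Lax_W(\widehat\D,\widehat\C),$$
so 1 is \ref{lem:EM} with $P=\widehat\D$. By \ref{lem:EM} again, the Yoneda embedding of $\LL_W$ carries the arrow $R:\widehat\C\to Y_\M$ to the forgetful transformation $\RMod_G(\Lax_W(-,Y_\M))\to\Lax_W(-,Y_\M)$. This embedding is fully faithful, also on arrow 2-categories. Hence the assignment in 2 is a fully faithful 2-functor. Its image is given by \ref{thm:main}, and 3 follows from \ref{thm:closed}.
\end{proof}

\begin{Rem}
Let $n=\infty$. Then $E=Y$, and central functors are just lax functors. After a cocompletion in a larger universe, a lax functor $F:P\to Y$ is a commutative algebra for Day convolution. Then $F\cdot G$ is its coproduct with the image of $G$ under the left adjoint to evaluation at $1$. So a $G$-action on $F$ is an algebra map $G\to F(1)$, and passing to the limit in \ref{par:lax} gives the same for $\Lax_W$. The data in \ref{thm:2equiv}(1) thus reduce to $S$ and a monoidal transformation $G\Rightarrow\D(I,S-)$, as in \cite{LW,Ha}.
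\end{Rem}

\section{One-sided closure and change of base}\label{sec:ord}

From now on categories are ordinary, $\V$ is a monoidal category with a braiding $\gamma$, and \emph{monoidal} has its classical meaning. Associativity and unit constraints are suppressed.

\begin{Par}
An \emph{arrow $a\to b$ of grade $v$} in a $\V$-category $\C$ is a morphism $v\to\C(a,b)$. We write $f;g$ for composition in diagrammatic order, which tensors the grades. By the Yoneda lemma, operations and equations natural in the grades are morphisms and equations in $\V$.

We write the tensor product of a monoidal $\V$-category \cite{JS,MP} by juxtaposition. To give a $\V$-functor $\C\otimes\C\to\C$ is to give its partial $\V$-functors $g\mapsto ag$ and $f\mapsto fc$, agreeing on objects, such that
\begin{equation}\label{eq:inter}ag;fd=(fc;bg)\circ\gamma_{w,v}\end{equation}
for all $f:a\to b$ of grade $v$ and $g:c\to d$ of grade $w$. When \eqref{eq:inter} holds we say that $(f,g)$ \emph{commutes}. Naturality of a transformation may be checked one variable at a time. A monoidal category, or $\V$-category, is \emph{left closed} if each $a\otimes(-)$ has a right adjoint, or right $\V$-adjoint, $[a,-]$.
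\end{Par}

\begin{Par}
Let $\M$ be left closed and $G:\M\to\V$ lax monoidal. Then $\M$ acts on its autoenrichment from the left by $\M$-functors, and hence acts on the $\V$-category $G_*\uM$ by $\V$-functors $g\mapsto ag$. Arrows of $\M$ give arrows of grade $I$, through a functor $j$ that we omit. As before, $j$ is an isomorphism onto $(G_*\uM)_0$ exactly when $G$ is \emph{normal}, meaning that $\M(I,x)\to\V(I,Gx)$ is bijective for all $x$. For $h:a\to b$ in $\M$ and any $g:c\to d$, we have
\begin{equation}\label{eq:nat}ag;hd=hc;bg.\end{equation}

A \emph{state} of $x$ is an arrow $\varphi:I\to x$, that is, a morphism $v\to Gx$. The lax structure of $G$ sends states $\varphi$ of $x$ and $\psi$ of $y$ to $\varphi\cdot\psi=\varphi;x\psi$. Every arrow $a\to b$ has a \emph{presentation} $a\varphi;h$ with $\varphi$ a state of some $x$ and $h:ax\to b$ in $\M$. There is exactly one with $x=[a,b]$ and $h=\mathrm{ev}$, namely $a(\varphi;\hat h);\mathrm{ev}$, where $\hat h$ is the transpose of $h$. By \eqref{eq:nat},
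\begin{equation}\label{eq:comp}(a\varphi;h);(b\psi;k)=a(\varphi\cdot\psi);hy;k.\end{equation}
\end{Par}

\begin{Def}\label{def:laxcentral}
A \emph{lax central structure} on $G$ is a family of morphisms $Gx\to G[c,xc]$, written $\varphi\mapsto\varphi c$, subject to the following axioms for all states $\varphi$ of $x$ and $\psi$ of $y$.
\begin{enumerate}
\item[(C1)] $1_Ic=1_c$, and $(\varphi;h)c=\varphi c;hc$ for $h:x\to x'$ in $\M$.
\end{enumerate}
For $f=a\varphi;h$ put $fc=a(\varphi c);hc$. By (C1) this is unchanged on passing to the presentation with $h=\mathrm{ev}$, so it depends only on $f$.
\begin{enumerate}
\item[(C2)] $\varphi I=\varphi$ and $(\varphi c)d=\varphi(cd)$.
\item[(C3)] $(\varphi\cdot\psi)c=\varphi c;x(\psi c)$.
\item[(C4)] $(\varphi,g)$ commutes whenever $g$ is an arrow of $\M$ or a state.
\end{enumerate}
\end{Def}

If $F\dashv G$, the given family amounts to morphisms $c\otimes Fv\to Fv\otimes c$. It thus plays the part of a half-braiding that need not be invertible.

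\begin{Prop}\label{prop:obj}
Lax central structures on $G$ correspond bijectively to monoidal $\V$-category structures on $G_*\uM$ that extend the left action and make $j$ strict monoidal. Every left closed monoidal $\V$-category is isomorphic to one arising in this way from a normal $G$.
\end{Prop}
\begin{proof}
In a monoidal $\V$-category, (C1)--(C4) and the formula for $fc$ are instances of the axioms. Conversely, assume (C1)--(C4). The formula for $fc$ extends the given operations on states and on $\M$, and it gives at once
$$(a'f)c=a'(fc),\qquad(f;k)c=fc;kc\quad(k\text{ in }\M).$$
With (C2), these give $fI=f$ and $(fc)d=f(cd)$. For $f=a\varphi;h$ and $g=b\psi;k$, we use \eqref{eq:comp}, (C3) and \eqref{eq:nat} to compute
$$(f;g)c=a(\varphi c);ax(\psi c);hyc;kc=a(\varphi c);hc;b(\psi c);kc=fc;gc.$$
So $f\mapsto fc$ is a $\V$-functor, and the constraints of $\M$ are $\V$-natural in each variable.

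It remains to prove \eqref{eq:inter}. If $(f,g)$ commutes, then so do $(a'f,g)$ and, by \eqref{eq:nat}, $(f;k,\,g)$ for $k$ in $\M$. By (C4), therefore, $(f,g)$ commutes for every $f$ when $g$ is in $\M$ or is a state. Next, $(f,c\psi)$ commutes because $(fc,\psi)$ does and $(fc)y=f(cy)$. Finally, if $(f,g)$ and $(f,k)$ commute, with $k$ in $\M$, then so does $(f,\,g;k)$. Every $g$ has the form $c\psi;k$, so all pairs commute.

Now let $\C$ be left closed. Put $\M=\C_0$ and $G=\C(I,-)$, a normal lax monoidal functor under the product of states. The maps $\varphi\mapsto a\varphi;\mathrm{ev}$ are isomorphisms $G[a,b]\to\C(a,b)$. They preserve presentations, hence identities and the left action. They preserve composition because \eqref{eq:comp} holds in $\C$ too. Transporting the monoidal structure of $\C$ completes the proof.
\end{proof}

\begin{Prop}\label{prop:mor}
Let $G$ be lax central, and let $\D$ be any monoidal $\V$-category.
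\begin{enumerate}
\item Lax monoidal $\V$-functors $T:G_*\uM\to\D$ correspond bijectively to pairs consisting of a lax monoidal functor $(S,m,e):\M\to\D_0$ and a monoidal transformation $\beta:G\Rightarrow\D(I,S-)$, written $\varphi\mapsto\varphi^\beta$, such that the assignment
\begin{equation}\label{eq:T}T(a\varphi;h)=(Sa)\varphi^\beta;m_{a,x};Sh\end{equation}
satisfies
\begin{equation}\label{eq:star}T(\varphi c)=\varphi^\beta(Sc);m_{x,c}.\end{equation}
\item Monoidal $\V$-natural transformations $T\Rightarrow T'$ are exactly the monoidal transformations $\alpha:S\Rightarrow S'$ with $\varphi^{\beta'}=\varphi^\beta;\alpha_x$ for all states $\varphi$ of $x$.
\end{enumerate}
\end{Prop}
\begin{proof}
1. Given $T$, put $S=T_0j$ and $\varphi^\beta=e;T\varphi$. The $\V$-naturality of $m$ in its second variable, precomposed with $(Sa)e$, gives $T(a\varphi)=(Sa)\varphi^\beta;m$, and hence \eqref{eq:T}. Naturality in the first variable gives \eqref{eq:star} in the same way. Also $1_I^\beta=e$ and $(\varphi\cdot\psi)^\beta=\varphi^\beta;T(x\psi)=(\varphi^\beta\cdot\psi^\beta);m$, so $\beta$ is monoidal.

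Conversely, given $(S,\beta)$, formula \eqref{eq:T} is independent of the presentation by the naturality of $\beta$ and $m$. The unit laws give $Th=Sh$ and $e;T\varphi=\varphi^\beta$. Write $m^3$ for the ternary constraint of $S$, and let $f=a\varphi;h$ and $g=b\psi;k$. Using \eqref{eq:nat} and \eqref{eq:comp} in both categories, and the associativity of $m$, we find
\begin{align*}
T(f;g)&=(Sa)(\varphi^\beta\cdot\psi^\beta);m^3;S(hy);Sk=Tf;Tg,\\
m;T(cf)&=(Sc)(Sa)\varphi^\beta;m^3;S(ch)=(Sc)(Tf);m.
\end{align*}
So $T$ is a $\V$-functor and $m$ is $\V$-natural in its second variable. This naturality and \eqref{eq:star} give naturality in the first:
$$m;T(fc)=(Sa)T(\varphi c);m;S(hc)=(Sa)\varphi^\beta(Sc);m^3;S(hc)=(Tf)(Sc);m.$$
The remaining axioms for $T$ are those for $S$.

2. If $\alpha$ is monoidal and $\V$-natural, then $\varphi^\beta;\alpha_x=e;\alpha_I;T'\varphi=\varphi^{\beta'}$. Conversely, that equation and the monoidality of $\alpha$ give
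$$Tf;\alpha_b=(Sa)\varphi^\beta;(\alpha_a\otimes\alpha_x);m';S'h=\alpha_a;(S'a)\varphi^{\beta'};m';S'h=\alpha_a;T'f.\eqno\qedhere$$
\end{proof}

\begin{Par}
A braided lax monoidal functor $K:\V\to\V'$ induces a change of base $K_*$ on monoidal enriched categories \cite{Cr}. We obtain a 2-category $\int(-)\MCAT$ of pairs $(\V,\C)$, as in \cite{LW}. Its 1-cells $(K,T)$ have $T:K_*\C\to\D$ lax monoidal. Its 2-cells $(\kappa,\alpha)$ have $\kappa:K\Rightarrow K'$ and $\alpha:T\Rightarrow T'\circ\kappa_*\C$ monoidal. Applying $K$ to a lax central structure on $G$ gives one on $KG$, and $K_*G_*\uM=(KG)_*\uM$.

The objects of LCENT are the lax central functors $G:\M\to\V$, with $\M$ left closed and $\V$ braided. A 1-cell from $G$ to $H:\N\to\V'$ consists of $K$ as above, a lax monoidal functor $S:\M\to\N$, and a monoidal transformation $\beta:KG\Rightarrow HS$, such that $(jS,\beta)$ satisfies \eqref{eq:star} with $\D=H_*\uN$. A 2-cell is a pair of monoidal transformations $\kappa:K\Rightarrow K'$, $\alpha:S\Rightarrow S'$ with $H\alpha\circ\beta=\beta'\circ\kappa G$. Composition is by pasting.
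\end{Par}

\begin{Thm}\label{thm:ord}
\textnormal{LCENT} is a 2-category, and there is a 2-functor
$$\textnormal{LCENT}\longrightarrow\textstyle\int(-)\MCAT,\qquad(G:\M\to\V)\mapsto(\V,G_*\uM).$$
It is an isomorphism on each hom-category whose codomain is normal. It restricts to a 2-equivalence between normal lax central functors and left closed monoidal enriched categories.
\end{Thm}
\begin{proof}
Send $(K,S,\beta)$ to $(K,T)$, where $T$ corresponds to $(jS,\beta)$ under \ref{prop:mor}. Given a further 1-cell $(K',S',\beta')$, the composite $T'\circ K'_*T$ restricts to $jS'S$ on $\M$. Its associated map on states is $\beta'S\circ K'\beta$, since its unit constraint is $e';T'e$. By \ref{prop:mor}(1), the pasted 1-cell satisfies \eqref{eq:star} and is sent to this composite. Identities are treated likewise.

For a 2-cell $(\kappa,\alpha):(K,S,\beta)\Rightarrow(K',S',\beta')$, the functor $T'\circ\kappa_*$ corresponds to $(jS',\beta'\circ\kappa G)$. So $(\kappa,j\alpha)$ is a 2-cell by \ref{prop:mor}(2). Composition and whiskering of 2-cells are computed on components, and are preserved because $Tj=jS$.

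If $H$ is normal, then $j:\N\to(H_*\uN)_0$ is an isomorphism, and \ref{prop:mor} shows that these assignments are bijective. Each $G_*\uM$ is left closed, since $G_*$ preserves the $\M$-adjunctions $a\otimes(-)\dashv[a,-]$. The last assertion now follows from \ref{prop:obj}.
\end{proof}

\section{Autoenrichment and the enrichment of an adjunction}\label{sec:auto}

\begin{Par}\label{par:braided}
Let $\M$ be closed with a braiding $t$, and let $G:\M\to\V$ be a braided lax monoidal functor. Then $\varphi c=c\varphi;t_{c,x}$ is a lax central structure. Indeed, (C1) and the first case of (C4) follow from the naturality of $t$ and \eqref{eq:nat}. Axioms (C2) and (C3) follow from the two hexagon identities. The second case of (C4) reads $(\psi\cdot\varphi);t=(\varphi\cdot\psi)\circ\gamma$, which says that $G$ is braided.

Between two such objects, \eqref{eq:star} holds for every $\beta$ as soon as $S$ is braided, because
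$$T(\varphi c)=(Sc)\varphi^\beta;m;St=(Sc)\varphi^\beta;t;m=\varphi^\beta(Sc);m.$$
\end{Par}

\begin{Cor}\label{cor:auto}\leavevmode
\begin{enumerate}
\item The autoenrichment $\V\mapsto(\V,\uV)$ is a 2-functor from braided monoidal closed categories and braided lax monoidal functors to $\int(-)\MCAT$.
\item For a fixed braided closed $\V$, there is a 2-functor from the fibre of \textnormal{LCENT} over $\V$ to the lax slice $\V\MCAT\sslash\uV$, sending $G$ to the canonical $\V$-functor $\grave G:G_*\uM\to\uV$.
\end{enumerate}
On symmetric monoidal closed categories these give the 2-functors of \textnormal{\cite[9.4, 10.4]{LW}}.
\end{Cor}
\begin{proof}
For 1, compose \ref{thm:ord} with the 2-functor $\V\mapsto1_\V$, $K\mapsto(K,K,1)$, $\kappa\mapsto(\kappa,\kappa)$ supplied by \ref{par:braided}.

For 2, take $S=G$ and $\beta=1$ in \eqref{eq:T}. This defines $\grave G$, which sends $f:a\to b$ of grade $v$ to the morphism $Ga\otimes v\to Gb$ given by $\psi\mapsto\psi;f$. Condition \eqref{eq:star} is then the second case of (C4). So $(1,G,1)$ is a 1-cell $G\to1_\V$. For any 1-cell $(1,S,\beta):G\to H$, the pair $(1,\beta)$ is a 2-cell $(1,G,1)\Rightarrow(1,H,1)(1,S,\beta)$. These data map the fibre 2-functorially to its own lax slice over $1_\V$, and we apply \ref{thm:ord}.

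In the symmetric case the symmetry of $G_*\uM$ is $\V$-natural, which forces $\varphi c=c\varphi;t$. By \ref{prop:obj}, our monoidal structure is therefore the usual one. Moreover \eqref{eq:T} says that $T=H_*(\grave S)\circ\beta_*\uM$, and 2-cells retain their components, in agreement with \cite[10.5]{LW}.
\end{proof}

The enriched adjunction of \cite[11.2]{LW} also survives without a braiding on $\M$.

\begin{Cor}\label{cor:adj}
Let $\V$ be braided closed, and let $F\dashv G:\M\to\V$ be a monoidal adjunction in which $G$ is lax central. Then it underlies an adjunction in $\V\MCAT$ with right adjoint $\grave G$.
\end{Cor}
\begin{proof}
The functor $F$ is strong monoidal \cite{Ke}, so $G$ is normal. Regard the unit $\eta_w$ as a state of $Fw$. An arrow $Fv\to x$ of grade $w$ is $(Fv)\eta_w;h$ for a unique $h:Fv\otimes Fw\to x$. Applying $\grave G$ and precomposing with $\eta_v$ gives $(\eta_v\cdot\eta_w);h$. The transpose of the latter is the composite of $h$ with the isomorphism $F(v\otimes w)\to Fv\otimes Fw$. Hence $G[Fv,x]\to[v,Gx]$ is invertible, and $F$ underlies a left $\V$-adjoint to $\grave G$. The mate of the monoidal structure of $\grave G$ has the same components as that of $G$, so it is invertible. Doctrinal adjunction \cite{Ke} now applies.
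\end{proof}

\begin{Exa}
Let $\M$ be the category of finitary endofunctors of $\V=\mathrm{Set}$, with $a\otimes b=b\circ a$. It is left closed, so $G=\M(I,-)$ is lax central by \ref{prop:obj}. Its left adjoint $Fv=v\times(-)$ is strong monoidal, and both \ref{thm:ord} and \ref{cor:adj} apply. But if $c$ is constant at a point, then $F2\otimes c$ and $c\otimes F2$ are constant at sets with one and two elements. So $F$ does not factor through the Drinfeld centre. With closure on one side only, the laxity in \ref{def:laxcentral} therefore cannot be removed.
\end{Exa}

\begin{thebibliography}{99}
\bibitem{BLV} A. Brugui\`eres, S. Lack and A. Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. \textbf{227} (2011), 745--800.
\bibitem{Cr} G. S. H. Cruttwell, \emph{Normed spaces and the change of base for enriched categories}, Ph.D. thesis, Dalhousie University, 2008.
\bibitem{De} Z. Dell, \emph{A characterization of braided enriched monoidal categories}, arXiv:2104.07747.
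\bibitem{EK} S. Eilenberg and G. M. Kelly, \emph{Closed categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 421--562.
\bibitem{Fr} J. Francis, \emph{The tangent complex and Hochschild cohomology of $\mathcal E_n$-rings}, Compos. Math. \textbf{149} (2013), 430--480.
\bibitem{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.
\bibitem{Ha} R. Haugseng, \emph{On closed symmetric monoidal enriched $\infty$-categories}, arXiv:2611.01916.
\bibitem{He1} H. Heine, \emph{A duality between monads and monadic morphisms}, arXiv:1712.00555.
\bibitem{He2} H. Heine, \emph{Stable homotopy theory of higher categories with adjoints}, arXiv:2610.35861.
\bibitem{JS} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv. Math. \textbf{102} (1993), 20--78.
\bibitem{Ke} G. M. Kelly, \emph{Doctrinal adjunction}, Lecture Notes in Math. \textbf{420} (1974), 257--280.
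\bibitem{KYZZ} L. Kong, W. Yuan, Z.-H. Zhang and H. Zheng, \emph{Enriched monoidal categories I: centers}, arXiv:2104.03121.
\bibitem{LW} R. B. B. Lucyshyn-Wright, \emph{Relative symmetric monoidal closed categories I: Autoenrichment and change of base}, Theory Appl. Categ. \textbf{31} (2016), 138--174; arXiv:1507.02220.
\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.
\bibitem{MP} S. Morrison and D. Penneys, \emph{Monoidal categories enriched in braided monoidal categories}, Int. Math. Res. Not. (2019); arXiv:1701.00567.
\bibitem{MPP} S. Morrison, D. Penneys and J. Plavnik, \emph{Completion for braided enriched monoidal categories}, arXiv:1809.09782.
\bibitem{PS} C. Pastro and R. Street, \emph{Doubles for monoidal categories}, Theory Appl. Categ. \textbf{21} (2008), 61--75.
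\bibitem{RZ} D. Reutter and M. Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.
\bibitem{Sto} D. Stockall, \emph{Large condensation in enriched $\infty$-categories}, arXiv:2506.23632.
\bibitem{Str} R. Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra \textbf{2} (1972), 149--168.
\end{thebibliography}

\end{document}
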